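# Robust stable matchings in time single-exponential in the number of changes on one side

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching is *robust* if it is stable in each of several preference profiles. Suppose two profiles on n workers and n firms differ in the lists of p workers and q firms. The best previous general bound for finding a robust matching is $O(n^{p+q+2})$. We give a deterministic algorithm with running time $2^{O(\min(p,q))}n^3$, and show that the exponent is optimal up to a constant factor under the Exponential Time Hypothesis. The algorithm extends to any number of profiles. It describes all robust matchings as a union of few lattices, and it computes the Birkhoff poset in the case min(p,q) = 1, which was open. We also determine the approximability of maximizing the probability of stability after one random agent permutes its list.

## 1. Introduction

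Let W and F be sets of n workers and n firms. A *profile* gives each agent a strict, complete ranking of the other side. All matchings are perfect. A pair *blocks* a matching if its two agents prefer each other to their partners. A matching is *stable* if no pair blocks it.

The input is a base profile $A_0$ and further profiles $A_1,\dots,A_k$, with $k\ge1$. A matching is *robust* if it is stable in all of them. Let $P_i$ and $Q_i$ be the sets of workers and firms whose lists in $A_i$ differ from those in $A_0$. We say that $A_i$ has *type* $(p,q)$ if $|P_i|\le p$ and $|Q_i|\le q$. Let $\mathcal L_0$ be the lattice of stable matchings of $A_0$.

### Previous results

Gangam, Mai, Raju and Vazirani [7] treat the case in which each $A_i$ changes one agent's list. They show that the robust matchings form a sublattice of $\mathcal L_0$ and compute its Birkhoff poset in time $k\,n^{O(1)}$.

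The strongest later results that I know of are by the same authors [8, 9]:

- For type $(1,n)$, the robust matchings form a sublattice, and one can be found in polynomial time.
- The Birkhoff poset can be computed for type $(0,n)$. Computing it for types $(1,1)$ and $(1,n)$ is left open.
- The sublattice property fails for type $(2,2)$.
- For type $(p,q)$, decision takes time $O(n^{p+q+2})$, and enumeration has the same delay. This bound is not polynomial for type $(2,n)$.

The unrestricted problem is NP-complete for two profiles [5, 15].

Mai and Vazirani [14] studied a probabilistic version. Each $A_i$ has a probability, and one seeks an $A_0$-stable matching that is most likely to remain stable. They solved it in polynomial time when each $A_i$ moves one entry upward in one list. The extension to arbitrary permutations of one list is posed as an open problem in [7].

### New results

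Call a set X of agents a *side cover* if, for every i with $|P_i|\ge2$ and $|Q_i|\ge2$, we have $P_i\subseteq X$ or $Q_i\subseteq X$. Let $\tau$ be the minimum size of a side cover.

**Theorem 1.** There are deterministic algorithms with the following guarantees.

1. In time $2^{O(\tau)}kn^3$, one can find a robust matching or report that none exists.
2. The set of robust matchings is a union of at most $2^{O(\tau)}n^{o(1)}$ sublattices of $\mathcal L_0$, and of at most one if $\tau=0$. Their Birkhoff posets can be computed in time $2^{O(\tau)}k\,n^{O(1)}$.
3. The robust matchings can be listed without repetition with delay $2^{O(\tau)}k\,n^{O(1)}$. Given integer weights on pairs, a minimum-weight robust matching can be found in $2^{O(\tau)}$ times polynomial time.

For two profiles of type $(p,q)$ we have $\tau\le\min(p,q)$, so

$$O(n^{p+q+2})\quad\text{improves to}\quad 2^{O(\min(p,q))}\,n^3 .$$

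In particular, the problem is polynomial when all firms and $O(\log n)$ workers change their lists arbitrarily.

The case $\tau=0$ allows any mixture of profiles of types $(1,n)$ and $(n,1)$. It contains the main theorem of [7] and settles the Birkhoff poset question of [8, 9].

The next theorem shows that Theorem 1 is sharp in two respects.

**Theorem 2.**

1. Deciding whether a robust matching exists is NP-complete even if every $A_i$ has type $(2,2)$, where k is part of the input.
2. Under the Exponential Time Hypothesis (ETH), no algorithm solves the two-profile problem in time $2^{o(\min(p,q))}n^{O(1)}$.

Finally, we answer the probabilistic question of [7].

**Theorem 3.** Suppose each $A_i$ changes one agent's list and has a given rational probability. Consider finding an $A_0$-stable matching with the largest probability of remaining stable. This problem has a polynomial-time $2n$-approximation. For every $\varepsilon>0$, it is NP-hard to approximate within $n^{1-\varepsilon}$, even if only firms change and the distribution is uniform.

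### Methods and credit

The main new step is the covering theorem of Section 3. It reduces the problem to few subgraphs on which the changed workers' rankings agree. Its sampling step is inspired by the random-reveal argument of Palmer and Pálvölgyi [17] for counting stable matchings. It also uses colour coding [1, 16], Baker's shifting technique [3] and standard hashing [6]. The constant in the exponent is large, and I have not tried to optimize it.

Section 2 combines deferred acceptance over several profiles, as in [8], with the classical irreducible-matching and minimum-cut methods described in [10]. The reduction for Theorem 3 is in the spirit of [5, Theorem 6.2], where a whole side may change. Related hardness results appear in [2].

## 2. Subgraphs on which the problem is easy

Assume $n\ge4$. Logarithms are in base 2. Elements of $E=W\times F$ are *edges*. Each agent ranks its edges by their other ends. We write $M_a$ for the edge of a matching M at agent a.

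We use the following classical fact [10, Section 1.3].

**Lattice property.** Let M and M′ be stable in one profile. Giving each worker the better of its two edges yields a stable matching $M\wedge M'$, in which each firm has the worse of its two edges. Giving each worker the worse edge yields a stable matching $M\vee M'$, in which each firm has the better one. These operations make the stable matchings a distributive lattice, whose least element is worker-optimal.

An edge of $M'\setminus M$ lies in exactly one of $M\wedge M'$ and $M\vee M'$. This gives:

**Opposition.** If M and M′ are stable in one profile and $e\in M'\setminus M$, then exactly one end of e prefers e to its M-edge.

For $H\subseteq E$, let $\mathcal R(H)$ be the set of robust matchings contained in H. Let $H|e$ be H without the edges that share exactly one end with e. The matchings in $H|e$ are exactly the matchings in H that contain e.

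The procedure **Prune**(H) applies the following rule for as long as possible.

> Suppose that in some $A_i$, worker w has no remaining edge that it strictly prefers to $wf$. Delete all edges that f ranks below $wf$ in $A_i$.

The edge $wf$ itself need not be present. The procedure *fails* if some worker is left with no edge.

**Lemma 4.** Prune(H) runs in time $O(kn^2)$ and deletes no edge of any member of $\mathcal R(H)$. Suppose it does not fail, and let $H^*$ be its result. Let $M^i$ give each worker its best $H^*$-edge in $A_i$. Then $M^i$ is a stable matching of $A_i$, and it gives each firm its worst $H^*$-edge in $A_i$.

*Proof.* Suppose the rule, applied to $i,w,f$, is the first to delete an edge of $M\in\mathcal R(H)$. Then f prefers $wf$ to $M_f$ in $A_i$, so $wf\notin M$. Since $M_w$ is still present, w prefers $wf$ to $M_w$. Thus $wf$ blocks M in $A_i$, a contradiction.

At termination, if w ranks $wf$ at least as high as its best remaining edge in $A_i$, then f has no remaining edge below $wf$ in $A_i$. Hence no two workers have their best edges at the same firm, and $M^i$ is a matching. The same observation shows that $M^i$ gives each firm its worst remaining edge and has no blocking pair in $A_i$.

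For the running time, keep one pointer per agent and profile. A worker's pointer moves down its list past absent edges, applying the rule at each edge it reaches. A firm's pointer moves up its list, performing the deletions. Each pointer moves at most n steps. Each deletion requires checking the $k+1$ pointers of one worker. ∎

Call H *tame* if, for each $i\ge1$, there is a side on which all agents but at most one rank their H-edges identically in $A_0$ and $A_i$. The side and the exceptional agent may depend on i. Subsets of tame sets are tame.

We use Birkhoff's theorem [4] in the following form. In a finite distributive lattice, the map $I\mapsto\bigvee I$ is an isomorphism from the down-sets of the poset of join-irreducible elements onto the lattice. This poset is the *Birkhoff poset*.

**Proposition 5.** Let H be tame. If Prune(H) fails, then $\mathcal R(H)$ is empty. Otherwise $\mathcal R(H)$ is a sublattice of $\mathcal L_0$ with least element $M^0$. Its Birkhoff poset can be computed in time $k\,n^{O(1)}$, and a minimum-weight member can be found in polynomial time.

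*Proof.* The first claim follows from Lemma 4. Suppose Prune does not fail. Two matchings that agree at all but at most one agent of a side are equal.

By Lemma 4, $M^i$ consists of the workers' best $H^*$-edges, and also of the firms' worst $H^*$-edges. Tameness therefore gives $M^i=M^0$ for every i. So $M^0$ is robust. It is least because every member of $\mathcal R(H)$ lies in $H^*$.

Let $M,M'\in\mathcal R(H)$. By the lattice property, their meet in $A_i$ is determined by either side's rankings of $M\cup M'$. By tameness it equals their meet in $A_0$, so it is robust. The same holds for joins. Thus $\mathcal R(H)$ is a sublattice.

For each edge e, Prune($H|e$) finds the least member $J_e$ of $\mathcal R(H)$ containing e, if there is one. Every $M\in\mathcal R(H)$ satisfies
$$M=\bigvee_{e\in M}J_e,$$
because $J_e\le M$ and $J_e$ agrees with M at the worker of e. So every join-irreducible is some $J_e$.

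For $J=J_e\ne M^0$, let $J^-$ be the join of $M^0$ and all $J_g<J$. By the displayed formula, this is the join of all elements strictly below J. Hence J is join-irreducible exactly when $J^-\ne J$. This computes the Birkhoff poset.

An edge weighting $\omega$ satisfies $\omega(M\wedge M')+\omega(M\vee M')=\omega(M)+\omega(M')$. If J is maximal in a down-set I, then $J\wedge\bigvee(I\setminus\{J\})=J^-$. Induction on $|I|$ gives
$$\omega\Big(\bigvee I\Big)=\omega(M^0)+\sum_{J\in I}\big(\omega(J)-\omega(J^-)\big).$$
A minimum-weight down-set of a poset can be found by one minimum-cut computation [18]. ∎

## 3. The covering theorem

**Theorem 6.** Let P be a set of $p\ge1$ workers. Suppose every worker outside P has the same list in all profiles. The firms' lists are unrestricted. In time $2^{O(p)}kn^3$, one can construct a family $\mathcal H$ of at most $2^{O(p)}n^{o(1)}$ subsets of E such that:

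1. every robust matching is contained in some $H\in\mathcal H$;
2. for every $H\in\mathcal H$, each worker ranks its H-edges identically in all profiles.

The proof occupies the rest of this section. For a robust matching M, let $N(M)=M\cap(P\times F)$.

### 3.1 Conflicts

Two edges at an agent a *conflict* if a orders them differently in two profiles. By transitivity of preferences:

> **(B)** If e and e′ conflict at a, and g lies strictly between them in a's $A_0$-list, then g conflicts with e or with e′.

For edges g and e at a, define $\sigma_a(g,e)$ to be $1$, $0$ or $-1$ according as g is above, equal to or below e in a's $A_0$-list.

Let
$$G=\{g\in P\times F:\ \text{Prune}(E|g)\text{ does not fail}\}.$$
Computing G and all conflicts within G takes time $O(kpn^3)$.

**Lemma 7.** Let M be robust. Then $N(M)\subseteq G$. Moreover, let $g\in G$ have ends a and b, in either order.

1. $\sigma_a(g,M_a)=-\sigma_b(g,M_b)$.
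2. If g conflicts with $M_a$, then g conflicts with $M_b$, and both $M_a$ and $M_b$ belong to $N(M)$.

*Proof.* The inclusion follows from Lemma 4. That lemma also gives, for each i, an $A_i$-stable matching $M^i$ containing g. A worker outside P has the same edge in all the $M^i$, because its best remaining edge does not depend on i.

If $g\in M$, both statements are trivial. Otherwise apply opposition to M and $M^i$. In each profile, exactly one end of g prefers g to its M-edge. This proves statement 1. It also shows that g conflicts with $M_a$ if and only if it conflicts with $M_b$.

Suppose these conflicts occur, and write $g=wf$. Then $M_w\in N(M)$, since $w\in P$. Assume for contradiction that $M_f=uf$ with $u\notin P$. The edge $uf$ is in no $M^i$. Worker u's comparison of $uf$ with $M^i_u$ is independent of i. By opposition, so is f's comparison of $uf$ with $M^i_f=g$. This contradicts the conflict at f. ∎

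### 3.2 Blocks

Let $H\subseteq G$. A *block of H at a* is a connected component of the conflict relation on the H-edges at a. The agent a is part of the block's identity. We order each block by its agent's $A_0$-list. The *width* of H is the largest number of edges in a block.

Each edge g of H lies in two blocks, one at each end. We call these blocks *opposite across g*. Distinct edges of a block have distinct opposite blocks, because their other ends differ.

We first reduce the width to $2p^2$.

**Lemma 8.** One can construct $p+1$ subsets of G, each of width at most $2p^2$, such that for every robust M, one of them contains $N(M)$.

*Proof.* Let $G'$ consist of the edges of G that conflict with at most $p-1$ edges of G at their worker. Suppose $wf\in N(M)$ conflicts with $wf'\in G$. By Lemma 7(2), $f'$ is one of the other $p-1$ firms covered by $N(M)$. Hence $N(M)\subseteq G'$.

By (B), at most $2p-2$ edges of $G'$ lie between two conflicting $G'$-edges at a worker. Split each worker's $G'$-edges, in $A_0$-order, into consecutive segments of length $2p$. The last segment may be shorter. For $j=0,\dots,p$, form $H_j$ by deleting all segments whose index is congruent to j modulo $p+1$.

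No conflict jumps over a deleted segment. So a block of $H_j$ at a worker lies within p consecutive segments and has at most $2p^2$ edges. A block at a firm has at most p edges. Finally, each of the p edges of $N(M)$ is deleted for exactly one j, so some $H_j$ contains them all. ∎

### 3.3 Taking the square root of the width

We need a standard hash family.

**Lemma 9.** Let $m\ge1$, and let $K\ge2$ be a power of two. There is a family of $(mK\log n)^{O(1)}$ functions $\{1,\dots,2n^2\}\to\{1,\dots,K\}$ with the following property. For every set T of at most m arguments, a uniformly random member of some subfamily has uniform, pairwise independent values on T. Listing descriptions of the functions, or evaluating one of them, takes time $(mK\log n)^{O(1)}$.

*Proof.* The product of the positive differences of elements of T has at most $m^2\log(2n^2)$ prime divisors. So reduction modulo one of the first $\lceil m^2\log(2n^2)\rceil+1$ primes is injective on T. These primes have size $(m\log n)^{O(1)}$.

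For each such prime r, take the least t with $2^t\ge\max(r,K)$, and regard residues modulo r as distinct elements of $\mathrm{GF}(2^t)$. For all $\alpha,\gamma$ in this field, include the function given by the first $\log K$ bits of $\alpha\cdot(x\bmod r)+\gamma$. A prime r for which reduction is injective on T gives the required subfamily. ∎

A *colouring* is a map $\chi:P\cup F\to\{1,\dots,2p\}$. Each block has the colour of its agent. A robust matching M *fits* $(H,\chi)$ if $N(M)\subseteq H$ and $\chi$ is injective on the $2p$ agents covered by $N(M)$.

**Lemma 10.** Let $s\ge2$ be a power of two, let $H\subseteq G$ have width at most $s^4$, and let $\chi$ be a colouring. One can list at most
$$2^{O(p(\log s)/s)}\,(ps\log n)^{O(1)}$$
sets $H'\subseteq H$, each of width at most $s^2$, such that every robust matching that fits $(H,\chi)$ fits some $(H',\chi)$. The time per set is $n^2(ps\log n)^{O(1)}$.

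The idea is to sample a $1/s$ fraction of the blocks and guess where the target matching lies in each. By Lemma 7(1), each answer tells an opposite block on which side of their common edge its own target edge lies. Most sampled blocks may contain no target edge, and we cannot afford to describe those. They are declared "off" by default. Lemma 7(2) lets us split the opposite blocks at these edges too.

*Proof.* Number the blocks of H. There are at most $2n^2$. Apply Lemma 9 with $K=s^5$ and $m=2p(s^4+1)$, and regard the hash functions as functions on blocks.

**Guesses.** A guess consists of:

- a hash function h;
- a set D of at most $6p/s$ colours;
- for each $c\in D$, a hash value $\varphi_c\in\{1,\dots,s^5\}$ and a position $\pi_c\in\{1,\dots,s^4\}$.

For each h, the number of guesses is
$$\sum_{d\le6p/s}\binom{2p}{d}s^{9d}\ \le\ s^{60p/s}\sum_{d}\binom{2p}{d}s^{-d}\ =\ s^{60p/s}(1+1/s)^{2p}\ =\ 2^{O(p(\log s)/s)}.$$

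**The set defined by a guess.** A block $\beta$ is *marked* if $h(\beta)\le s^4$. A marked block of colour c is *on* if $c\in D$, $h(\beta)=\varphi_c$ and $\pi_c\le|\beta|$. Its *claim* is then its $\pi_c$-th edge. All other marked blocks are *off*.

An edge of a block $\beta$ is a *post of $\beta$* if the opposite block across it is marked. The post is on or off as that opposite block is.

Each block $\beta$, at agent a and of colour c, now keeps some of its edges. If $c\in D$, it keeps only its $\pi_c$-th edge, if there is one. If $c\notin D$, it keeps e exactly when the following three conditions hold.

- **(K1)** The edge e is not an off post of $\beta$ and conflicts with no off post of $\beta$.
- **(K2)** For every on post $g=ab$ of $\beta$, we have $\sigma_a(g,e)=-\sigma_b(g,g')$, where $g'$ is the claim of the opposite block across g.
- **(K3)** Either fewer than $s^2$ edges follow e in $\beta$, or one of the next $s^2$ edges is a post.

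Let $H'$ consist of the edges kept by both of their blocks. Since $|H|\le pn$ and blocks have at most $s^4$ edges, $H'$ can be computed within the stated time.

**Every guess gives width at most $s^2$.** A block of $H'$ consists of edges kept by a single block $\beta$ of H, at some agent a. If the colour of $\beta$ is in D, there is at most one such edge.

Otherwise, let e and e′ be conflicting edges kept by $\beta$. We claim that no post g lies in the closed interval of $\beta$ between them.

- If g is off, then g equals e or e′, or conflicts with one of them by (B). This violates (K1).
- If g is on, then (K2) gives $\sigma_a(g,e)=\sigma_a(g,e')$. This is impossible for g in that interval.

By connectivity, a block of $H'$ with at least two edges therefore lies in one maximal run of consecutive non-posts of $\beta$. By (K3), it lies among the last $s^2$ edges of that run.

**Some guess preserves a given matching.** Let M fit $(H,\chi)$. Call a block *active* if it contains an edge of $N(M)$. There is exactly one active block of each colour. Let T consist of the active blocks and all blocks opposite to them. Then $|T|\le m$. Choose h at random from a subfamily that is uniform and pairwise independent on T.

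Call an active block $\beta$, at agent a, *exceptional* if one of the following events occurs.

- **(E1)** $\beta$ is marked.
- **(E2)** Some inactive block $\beta'$ opposite to $\beta$ has the same hash value as the active block whose colour is that of $\beta'$.
- **(E3)** Condition (K3) fails for $e=M_a$.

Event (E1) has probability $1/s$. Event (E2) has probability at most $s^4/K=1/s$, by a union bound.

For (E3), suppose at least $s^2$ edges follow $M_a$ in $\beta$. The next $s^2$ edges have distinct opposite blocks. So the number of posts among them has mean s and variance at most s. By Chebyshev's inequality, it is zero with probability at most $1/s$.

The expected number of exceptional blocks is thus at most $6p/s$. Fix an h for which there are at most this many. Let D be their set of colours. For $c\in D$, let $\varphi_c$ be the hash value of the active block of colour c, and let $\pi_c$ be the position of its M-edge. By (E1):

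> (∗) Every marked active block is on, and its claim is its M-edge.

We check that each active block $\beta$, at agent a, keeps $e=M_a$. If $\beta$ is exceptional, this follows from the choice of $\pi_c$. Otherwise its colour is not in D, and we verify the three conditions.

*(K1).* Let $g=ab$ be a post of $\beta$ that equals e or conflicts with e. If $g=e$, the opposite block is active. If g conflicts with e, Lemma 7(2) shows that g conflicts with $M_b$ and that $M_b\in N(M)\subseteq H$. So the opposite block contains $M_b$ and is again active. By (∗), g is on.

*(K2).* Let $g=ab$ be an on post of $\beta$, with opposite block $\beta'$ of colour c. Then $h(\beta')=\varphi_c$, which is the hash value of the active block of colour c. Since (E2) does not occur for $\beta$, the block $\beta'$ is active. By (∗), its claim is $M_b$. The required equation is Lemma 7(1).

*(K3).* This holds because (E3) does not occur.

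Both blocks of an edge of $N(M)$ are active. Hence $N(M)\subseteq H'$. ∎

### 3.4 Proof of Theorem 6

Naor, Schulman and Srinivasan [16] construct, in time $2^{O(p)}n\log n$, a family of $2^{O(p)}\log n$ maps $F\to\{1,\dots,p\}$ such that each p-subset of F is mapped injectively by one of them. Extend each map to a colouring by giving the workers of P the colours $p+1,\dots,2p$. Pair these colourings with the sets from Lemma 8. Every robust matching fits one of the resulting pairs $(H,\chi)$.

Let $s_j=2^{2^j}$, and let $t\ge0$ be least with $s_t^4\ge2p^2$. Then $s_t\le2p$ and $t+1=O(\log 2p)$. Apply Lemma 10 with $s=s_t,s_{t-1},\dots,s_0$ in turn, each time to all current pairs. This is valid because $s_j^2=s_{j-1}^4$. At the end, all sets have width at most $s_0^2=4$, and every robust matching still fits some pair.

The series $\sum_j(\log s_j)/s_j$ converges. So these rounds multiply the number of pairs by at most
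$$2^{O(p)}\,(2p\log n)^{O(\log2p)}\ \le\ 2^{O(p)}\,2^{O((\log 2p)^2+(\log\log n)^2)}\ =\ 2^{O(p)}n^{o(1)}.$$

For each final set and each vector $(j_w)\in\{1,2,3,4\}^P$, do the following. From every block at each $w\in P$, retain only its $j_w$-th edge, if there is one. Then add all edges at workers outside P. Let $\mathcal H$ be the family of resulting sets.

Two retained edges at $w\in P$ come from different blocks, so they do not conflict. Workers outside P have no conflicts. This proves property 2. For property 1, take a final set containing $N(M)$, and let $j_w$ be the position of $M_w$ in its block at w.

The family has size $2^{O(p)}n^{o(1)}$. The total time is $O(kpn^3)+2^{O(p)}n^{2+o(1)}$. ∎

**Remark.** Theorem 6 implies the theorem of Karlin, Oveis Gharan and Weber [12] that a profile has $2^{O(n)}$ stable matchings, with a far worse constant than the current one [13]. Given $A_0$, let each agent in $A_1$ list its $A_0$-stable partners first, in reverse order. By opposition, every $A_0$-stable matching is robust. With $P=W$, each member of $\mathcal H$ contains at most one of them.

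## 4. Proof of Theorem 1

If $\tau=0$, then E is tame, and we use the family $\mathcal T=\{E\}$.

Otherwise, first find a minimum side cover by branching. Start with $X=\varnothing$. If the side cover condition fails for some i, branch on $X\cup P_i$ and $X\cup Q_i$. Each branch enlarges X, and any side cover containing X contains one of these two sets. Trying the size limits $0,1,2,\dots$ in turn finds a minimum side cover X in time $2^{O(\tau)}kn^2$.

Let $P=X\cap W$ and $Q=X\cap F$. Apply Theorem 6 to $A_0$ together with the profiles satisfying $P_i\subseteq P$, obtaining $\mathcal H_P$. Apply it with the sides exchanged to $A_0$ together with the profiles satisfying $Q_i\subseteq Q$, obtaining $\mathcal H_Q$. If P or Q is empty, use $\{E\}$ for that family. Put
$$\mathcal T=\{H\cap H':H\in\mathcal H_P,\ H'\in\mathcal H_Q\}.$$

This family has $2^{O(\tau)}n^{o(1)}$ members, and each robust matching lies in one of them. Each member is tame, because every i falls into one of three cases:

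- If $|P_i|\le1$ or $|Q_i|\le1$, the tameness condition holds for every edge set.
- If $P_i\subseteq P$, all workers rank their H-edges identically in $A_0$ and $A_i$.
- If $Q_i\subseteq Q$, the same holds for all firms and H′.

Apply Proposition 5 to every member of $\mathcal T$. This gives statements 1 and 2 and the minimum-weight algorithm. For statement 1, each member needs only one call to Prune.

Subsets of tame sets are tame. So we can test whether given edges $e_1,\dots,e_j$ extend to a robust matching by running Prune on $H|e_1|\cdots|e_j$ for every $H\in\mathcal T$. To enumerate, assign partners to the workers in a fixed order by depth-first search, entering only branches that pass this test. Each robust matching is output once, with $O(n^2)$ tests between outputs. ∎

## 5. Proof of Theorem 2

Membership in NP is clear. We reduce from 3-SAT with $\nu$ variables and m clauses, each containing three distinct literals. Under ETH, this problem has no $2^{o(\nu+m)}$-time algorithm [11].

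We display a prefix of each list. The remaining agents follow in a fixed order. Brackets indicate entries from other gadgets.

**Literal gadgets.** For each of the $2\nu$ literals $\ell$, take workers $w_\ell,w'_\ell$ and firms $f_\ell,f'_\ell$. Their lists never change.

| Agent | List |
|---|---|
| $w_\ell$ | $f_\ell$, [all firms of variable and clause gadgets], $f'_\ell$ |
| $w'_\ell$ | $f'_\ell,\ f_\ell$ |
| $f_\ell$ | $w'_\ell$, [all workers of variable and clause gadgets], $w_\ell$ |
| $f'_\ell$ | $w_\ell,\ w'_\ell$ |

**Variable gadgets.** For each variable x, take new workers u, v and firms y, z. The gadget has two modes.

| Agent | Mode 0 | Mode 1 |
|---|---|---|
| u | y, [$f_x$], z | z, [$f_{\neg x}$], y |
| v | z, y | y, z |
| y | v, [$w_x$], u | u, [$w_{\neg x}$], v |
| z | u, v | v, u |

**Clause gadgets.** For each clause $\ell_1\vee\ell_2\vee\ell_3$, take new workers 1, 2, 3, 4 and firms a, b, c, d.

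| Agent | Mode 0 | Mode 1 |
|---|---|---|
| 1 | a, b, [$f_{\ell_3}$], c | b, a, c |
| 2 | b, a, d | a, b, d |
| 3 | c, a | unchanged |
| 4 | d, b | unchanged |
| a | 3, 2, [$w_{\neg\ell_1}$], 1 | 3, 1, [$w_{\neg\ell_2}$], 2 |
| b | 4, 1, 2 | 4, 2, 1 |
| c | 1, 3 | unchanged |
| d | 2, 4 | unchanged |

A profile is specified by a mode for every variable and clause gadget.

**Claim.** Take any list of such profiles in which every variable and clause gadget occurs in both modes. A robust matching exists if and only if the formula is satisfiable.

*Proof.* In every profile, each agent is the first choice of its last displayed entry. So every stable matching gives each agent a displayed partner. No agent of a variable or clause gadget displays the same bracketed entry in both modes. A robust matching therefore matches these agents within their own gadgets. It follows that it also matches the literal agents within theirs.

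So consider a matching that uses only displayed pairs within gadgets. A blocking pair must be displayed by both of its agents. Thus it either lies within a gadget or joins a literal gadget to a variable or clause gadget.

*Literal gadgets.* Call $\ell$ *false* if its gadget is matched as $\{w_\ell f_\ell,w'_\ell f'_\ell\}$, and *true* otherwise. Neither state has an internal blocking pair, since one side has its first choices. Worker $w_\ell$ prefers its bracketed entries to its partner exactly when $\ell$ is true. Firm $f_\ell$ does so exactly when $\ell$ is false.

*Variable gadgets.* In both states and both modes, one side has its first choices, so there is no internal blocking pair. Checking the bracketed pairs gives:

- $\{uy,vz\}$ is unblocked in both modes exactly when x is false and $\neg x$ is true.
- $\{uz,vy\}$ is unblocked in both modes exactly when x is true and $\neg x$ is false.

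*Clause gadgets.* There are five matchings on the internal displayed pairs. In mode 0, $\{1c,2b,3a,4d\}$ is blocked by $1b$, and $\{1a,2d,3c,4b\}$ is blocked by $2a$. The other three are
$$S_1=\{1a,2b,3c,4d\},\quad S_2=\{1b,2a,3c,4d\},\quad S_3=\{1c,2d,3a,4b\}.$$

None of these has an internal blocking pair. Indeed, $S_3$ gives all firms their first choices. In each mode, one of $S_1,S_2$ gives all workers their first choices. In the other, only workers 1 and 2 could improve, by moving to their first choices, and those firms prefer their current partners.

Checking the bracketed pairs gives:

- $S_1$ is unblocked in both modes exactly when $\neg\ell_1$ is false.
- $S_2$ is unblocked in both modes exactly when $\neg\ell_2$ is false.
- $S_3$ is unblocked in both modes exactly when $\ell_3$ is true.

Hence a choice of literal states extends to a robust matching exactly when it is a consistent truth assignment satisfying every clause. ∎

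Let $A_0$ put every gadget in mode 0. For statement 1, add one profile for each variable or clause gadget, switching only that gadget. Each such profile has type $(2,2)$.

For statement 2, let the single profile $A_1$ switch all gadgets. Here $\min(p,q)\le n=6\nu+4m$. An algorithm with running time $2^{o(\min(p,q))}n^{O(1)}$ would therefore contradict ETH. ∎

## 6. Proof of Theorem 3

The *value* of an $A_0$-stable matching is the total probability of the profiles $A_i$, $i\ge1$, in which it is stable.

**Approximation.** For each edge e, compute the worker-optimal and firm-optimal $A_0$-stable matchings containing e, if they exist. This is done by running Prune($E|e$) with the profile $A_0$ alone, once from each side. Return the candidate of largest value.

Let M be optimal. The profiles that change some one agent account for at least a $1/(2n)$ fraction of its value. By symmetry, assume this agent is a firm f. Let M′ be the worker-optimal candidate containing $M_f$.

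Suppose $A_i$ changes only f and some pair blocks M′ in $A_i$. Since M′ is $A_0$-stable, this pair has the form $wf$. Firm f has the same partner in M, and w is no better off in M. So $wf$ also blocks M in $A_i$.

Thus M′ is stable in every such profile in which M is stable. Its value is at least $1/(2n)$ times the optimum.

**Hardness.** Let $\Gamma$ be a graph on $\nu$ vertices. For each vertex v, create two workers and two firms with the following list prefixes in $A_0$.

| Agent | List |
|---|---|
| $w_v$ | $f_v$, [$f_u$ for all neighbours u of v], $f'_v$ |
| $w'_v$ | $f'_v,\ f_v$ |
| $f_v$ | $w'_v,\ w_v$ |
| $f'_v$ | $w_v,\ w'_v$ |

Add a firm $f^*$ and a worker $w^*$ who ranks $f^*$ last. Complete all lists arbitrarily. Then $n=2\nu+1$.

Each gadget firm is the first choice of its own second choice. So every stable matching matches each gadget internally and contains $w^*f^*$. Conversely, all $2^\nu$ such matchings are stable. In each gadget one side has its first choices, no gadget firm prefers an outside worker, and no gadget worker prefers $f^*$. Call v *selected* if the matching contains $w_vf'_v$ and $w'_vf_v$.

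For each vertex v, let the profile $A_v$ have probability $1/\nu$. It changes only the list of $f_v$, which now begins
$$[\,w_u\text{ for all neighbours }u\text{ of }v\,],\ w'_v,\ w^*,\ w_v .$$

A pair that blocks an $A_0$-stable matching in $A_v$ must contain $f_v$. If v is not selected, then $w^*f_v$ blocks. If v is selected, the only candidates are the pairs $w_uf_v$ with u a neighbour of v. Such a pair blocks exactly when u is selected.

So the matching is stable in $A_v$ exactly when v is selected and none of its neighbours is. These vertices form an independent set, and every independent set arises in this way. The value of the matching is the size of this set divided by $\nu$.

For large $\nu$, an $n^{1-\varepsilon}$-approximation would therefore approximate maximum independent set within $\nu^{1-\varepsilon/2}$. Zuckerman [19] proved that approximating maximum independent set within $\nu^{1-\delta}$ is NP-hard for every $\delta>0$. ∎
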